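\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\CL}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{Kuroda's unit index and Gaussian integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

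\maketitle

\begin{abstract}
Chan and Milovic studied the unit index in Kuroda's class number formula for a family of fields $\QQ(\sqrt{d},\sqrt{p})$ in which $d$ is fixed and the prime $p$ varies. They conjectured its distribution, proved two cases of the conjecture, and gave an upper bound in the others. We give a short proof of their theorems by factoring the negative Pell equation in $\ZZ[i]$. The same proof yields a governing field and the conjectured density in every case.
\end{abstract}

\section{Introduction}
This paper gives a short proof of the theorems of Chan and Milovic \cite{CM} on the statistics of Kuroda's class number formula, and of the conjecture that accompanies them. Let $K$ be a real biquadratic field with quadratic subfields $k_1,k_2,k_3$, and write $h$ for the $2$-part of the class number. Kuroda's formula \cite{Kuroda, Kubota} reads
\begin{equation}\label{eq:Kuroda}
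h(K)=\frac14\, Q(K)h(k_1)h(k_2)h(k_3),\qquad\text{where}\quad
Q(K)=[\OO_K^\times:\OO_{k_1}^\times\OO_{k_2}^\times\OO_{k_3}^\times].
\end{equation}
The question raised in \cite{CM} is how $Q(K)$ is distributed when $K=\QQ(\sqrt d,\sqrt p)$, with $d$ fixed and $p$ a varying prime, and whether it has a governing field in the sense of Cohn and Lagarias \cite{CL}.

We keep most of the notation of \cite{CM}. Put $\K_D=\QQ(\sqrt D)$ and $\K_{d,p}=\QQ(\sqrt d,\sqrt p)$. The $2$-parts of the narrow class groups of these fields are $\CL^+(D)$ and $\CL^+(d,p)$, of orders $h^+(D)$ and $h^+(d,p)$, and we drop the superscript for ordinary class groups. The narrow $2$-Hilbert class field of $\K_{d,p}$ is $H^+_{d,p}$. We write $C_n$ for a cyclic group of order $n$, and $\rk_2$, $\rk_4$ for the $2$-rank and the $4$-rank. A function on a set of primes is \emph{Frobenian}, with \emph{governing field} $M$, if $M/\QQ$ is a finite Galois extension and the value at each unramified prime of the set depends only on the Frobenius class of that prime in $\Gal(M/\QQ)$.

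Let $\sD$ be the set of squarefree integers $D>1$ that have no prime factor congruent to $3$ modulo $4$ and satisfy $\rk_4\CL^+(D)=0$. By genus theory, the condition on the prime factors is equivalent to the hypothesis $\rk_2\CL(D)=\rk_2\CL^+(D)$ of \cite{CM}. Throughout, we fix $d\in\sD$, with prime factors $q_1,\dots,q_t$, and set
\[
\sP_d=\{p\text{ prime}:\ p\equiv1\bmod 4,\ p\nmid d,\ \rk_4\CL^+(dp)=0\}.
\]
Thus $d$, $p$ and $dp$ all lie in $\sD$ when $p\in\sP_d$. Let $\sP_{d,m}$ consist of those $p\in\sP_d$ for which exactly $m$ of the $q_j$ split in $\K_p$. The first result is \cite[Theorem~1]{CM}.

\begin{theorem}\label{thm1}
If $p\in\sP_{d,m}$, then $m\le t-1$ and
\[
\CL^+(d,p)\cong C_2^{2m}\times C_4^{t-m-1},
\]
a group of order $2^{2t-2}$. The index $Q(\K_{d,p})$ equals $2$ if $H^+_{d,p}$ is totally real, and $1$ otherwise.
\end{theorem}

Chan and Milovic conjectured that the primes with $Q(\K_{d,p})=2$ have relative density $2^{1-t}$ in each $\sP_{d,m}$ \cite[Conjecture~1]{CM}. Their main theorem \cite[Theorem~2]{CM} states that for $m=t-1$ and $m=t-2$ the conjecture holds and the index is Frobenian, and that for smaller $m$ the upper relative density is at most $2^{-m}$. Since $2^{1-t}\le 2^{-m}$, the following statement contains both their theorem and their conjecture. We write $i=\sqrt{-1}$.

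\begin{theorem}\label{thm2}
There are Gaussian primes $\rho_1,\dots,\rho_t$ of norms $q_1,\dots,q_t$, depending only on $d$, such that for all $p\in\sP_d$
\[
Q(\K_{d,p})=2\iff \rho_1,\dots,\rho_t\text{ are all squares modulo some Gaussian prime }\pi\mid p.
\]
For every $m\in\{0,\dots,t-1\}$, the map $p\mapsto Q(\K_{d,p})$ on $\sP_{d,m}$ is Frobenian, with governing field
\[
\sM_d=\QQ\bigl(i,\sqrt{\rho_1},\dots,\sqrt{\rho_t},\sqrt{\ov{\rho_1}},\dots,\sqrt{\ov{\rho_t}}\bigr),
\]
and, provided that $\sP_{d,m}$ is not empty,
\[
\lim_{X\to\infty}\frac{|\{p\in\sP_{d,m}:\ p\le X,\ Q(\K_{d,p})=2\}|}{|\{p\in\sP_{d,m}:\ p\le X\}|}=\frac1{2^{t-1}}.
\]
\end{theorem}

The proof in \cite{CM} computes a generalised R\'edei matrix, builds $H^+_{d,p}$ from solutions of ternary quadratic equations adjusted at $2$, and decides whether that field is real by means of quartic residue symbols. We need none of these steps. The index is $2$ exactly when the product of the three fundamental units is a square. Up to squares, the fundamental unit of $\K_D$ may be replaced by a Gaussian integer of norm $D$, and for $D\in\sD$ this Gaussian integer is singled out by quadratic residue conditions. Comparing the conditions for $d$ with those for $dp$ gives Theorem~\ref{thm2}, with no division into cases according to $m$ or to the parity of $d$. The argument does not use Theorem~\ref{thm1}.

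Several of the ingredients are old. The reduction to the product of the three units is due to Kuroda and Kubota; see \cite{Kubota}. The descent on $x^2+1=Dy^2$ through sums of two squares goes back to Euler, and the resulting residue condition to Sansone and Epstein \cite{Epstein}. Hardy and Williams \cite{HW} carried out this descent in $\ZZ[i]$ and showed that only one representation of $D$ as a sum of two squares arises from it; see \cite{LemPell} for the history. Closest to our method is the paper of Azizi, Zekhnini and Taous \cite{AZT}, who follow Williams \cite{Williams} in using such factorizations, and compute the unit index of certain fields $\QQ(\sqrt2,\sqrt{p_1p_2})$. Sasaki \cite{Sasaki} treats some fields with three ramified primes by other means. Our contribution is the comparison of $d$ with $dp$ in Proposition~\ref{prop:criterion}, which works for any number of prime factors. We know of no earlier proof of the conjecture for $m\le t-3$.

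\section{\texorpdfstring{The unit group of $\K_{d,p}$}{The unit group of K(d,p)}}
We use the criterion of R\'edei and Reichardt in the following form.

\begin{prop}[\cite{RR}]\label{prop:RR}
Let $D>1$ be squarefree, with no prime factor congruent to $3$ modulo~$4$. Then $D\in\sD$ if and only if there is no factorization $D=ab$ with $a,b>1$ in which $a$ is a square modulo $b$ and $b$ is a square modulo $a$.
\end{prop}

When $a$, say, is even, the usual formulation also asks that $2$ split in $\K_b$. This follows from the other conditions, since quadratic reciprocity gives $\leg2b=\leg ab\leg{b}{a/2}=1$.

Let $\eps_D>1$ be the fundamental unit of $\K_D$. The next two lemmas are classical, and we recall their proofs.

\begin{lemma}\label{lemma:Pell}
If $D\in\sD$, then $x^2-Dy^2=-1$ has a solution in positive integers. In particular, $\eps_D$ has norm $-1$.
\end{lemma}

\begin{proof}
Take the least positive solution of $X^2-DY^2=1$. As $D\equiv1,2\bmod4$, the integer $Y$ is even and $X$ is odd. Hence $(X+1)/2=au^2$ and $(X-1)/2=bv^2$ with $ab=D$ and $2uv=Y$, so that $au^2-bv^2=1$. Since $-1$ is a square modulo $a$, Proposition~\ref{prop:RR} forces $a=1$ or $b=1$. The former contradicts minimality, and the latter gives $v^2-Du^2=-1$.
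\end{proof}

\begin{lemma}\label{lemma:units}
Let $p\in\sP_d$, $K=\K_{d,p}$ and $\eta=\eps_d\eps_p\eps_{dp}$. Then $Q(K)=2$ if $\eta$ is a square in $K$, and $Q(K)=1$ otherwise. The units of $K$ realize exactly $8Q(K)$ of the $16$ sign vectors at the real places.
\end{lemma}

\begin{proof}
Let $E$ be the group generated by $-1,\eps_d,\eps_p,\eps_{dp}$. By Lemma~\ref{lemma:Pell}, in a suitable ordering of the real places these generators have signs
\[
(-,-,-,-),\quad(+,+,-,-),\quad(+,-,+,-),\quad(+,-,-,+).
\]
So $E$ realizes exactly the $8$ sign vectors with product $+1$, and every totally positive element of $E$ lies in $E^2\cup\eta E^2$. Any unit $u$ of $K$ satisfies $u^2=\pm\prod_{j=1}^3\Norm_{K/k_j}(u)\in E$, and hence $u^2\in E^2\cup\eta E^2$. If $\eta$ is not a square in $K$, it follows that $\OO_K^\times=E$. If $\eta=w^2$ with $w\in K$, it follows that $\OO_K^\times=E\cup wE$. In this case $\Norm_{K/\K_p}(w)^2=\Norm_{K/\K_p}(\eta)=\eps_p^2$, so $\Norm_{K/\QQ}(w)=\Norm_{\K_p/\QQ}(\pm\eps_p)=-1$. Thus $w\notin E$, and all $16$ sign vectors occur.
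\end{proof}

\section{Proof of Theorem~\ref{thm1}}
Let $p\in\sP_{d,m}$, $K=\K_{d,p}$ and $A=\CL^+(d,p)$. We find the order of $A$, bound its exponent, and compute its $2$-rank. The last two steps are standard, and have counterparts in \cite{CM}. The first takes the place of the generalised R\'edei matrix.

\medskip\noindent\textbf{The order.}
By genus theory and the definition of $\sD$, the groups $\CL^+(d)$, $\CL^+(p)$ and $\CL^+(dp)$ are elementary abelian of orders $2^{t-1}$, $1$ and $2^t$. By Lemma~\ref{lemma:Pell} they equal $\CL(d)$, $\CL(p)$ and $\CL(dp)$, so \eqref{eq:Kuroda} gives $h(d,p)=2^{2t-3}Q(K)$. The count of sign vectors in Lemma~\ref{lemma:units} now gives
\begin{equation}\label{eq:order}
h^+(d,p)=\frac{16}{8Q(K)}\,h(d,p)=2^{2t-2}.
\end{equation}
The field $H^+_{d,p}$ is totally real exactly when $h^+(d,p)=h(d,p)$, which by \eqref{eq:order} means that $Q(K)=2$.

\medskip\noindent\textbf{The exponent.}
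Every ideal $\mathfrak a$ of $K$ satisfies $\mathfrak a^2\Norm_{K/\QQ}(\mathfrak a)=\prod_{j=1}^3\Norm_{K/k_j}(\mathfrak a)\OO_K$. So each square in $A$ is a product of classes extended from $\CL^+(d)$, $\CL^+(p)$ and $\CL^+(dp)$. These groups are killed by $2$, and therefore $A$ is killed by $4$.

\medskip\noindent\textbf{The $2$-rank.}
We apply Chevalley's ambiguous class number formula in its narrow form \cite{Gras, LY}. For a quadratic extension $K/k$ of totally real fields in which $r$ finite primes ramify, it says that the number of narrow classes of $K$ fixed by $\Gal(K/k)$ is the narrow class number of $k$ multiplied by
\[
\frac{2^{r-1}}{[U^+:U^+\cap\Norm_{K/k}K^\times]},
\]
where $U^+$ is the group of totally positive units of $k$. Take $k=\K_p$. The ramified primes are those above the $q_j$, so $r=t+m$. The narrow class number of $k$ is odd, and $U^+$ is generated by $\eps_p^2=\Norm_{K/k}(\eps_p)$. Hence exactly $2^{t+m-1}$ elements of $A$ are fixed by the generator $\sigma$ of $\Gal(K/k)$. But $\sigma$ acts on $A$ by inversion, because $c\,\sigma(c)$ is extended from $\CL^+(p)=1$ for each $c\in A$. Thus $\rk_2A=t+m-1$.

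\medskip
It follows that $A\cong C_2^e\times C_4^f$ with $e+f=t+m-1$ and $e+2f=2t-2$. So $e=2m$ and $f=t-m-1$, and in particular $m\le t-1$.\qed

\section{\texorpdfstring{Construction of $\rho_1,\dots,\rho_t$}{Construction of the Gaussian primes}}
For a Gaussian prime $\pi$ of odd prime norm $\ell$, let $\leg{\cdot}{\pi}$ be the quadratic character of $\ZZ[i]/(\pi)\cong\FF_\ell$. It agrees with $\leg{\cdot}{\ell}$ on $\ZZ$, and it satisfies $\leg{-1}{\pi}=1$ and $\leg{\ov\alpha}{\ov\pi}=\leg\alpha\pi$. The quadratic reciprocity law of Gauss and Dirichlet \cite[Chapter~5]{LemRec} states that
\begin{equation}\label{eq:rec}
\leg\pi\rho=\leg\rho\pi
\end{equation}
whenever $\pi\equiv\rho\equiv1\bmod 2$ have distinct prime norms.

\subsection{The Gaussian integer attached to a unit}
Call a Gaussian integer \emph{normalized} if its real part is odd. This depends only on its class modulo $2$, and for an element of odd norm it means being congruent to $1$ modulo $2$. Each prime $q\not\equiv3\bmod4$ is the norm of exactly four normalized elements $\pm\rho,\pm\ov\rho$; for $q=2$ they are $\pm1\pm i$. By unique factorization, the normalized elements of norm $D\in\sD$ are precisely the products of one normalized element of norm $q$ for each prime $q\mid D$. Comparing factors, we can write any two of them as
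\begin{equation}\label{eq:compare}
\delta=\alpha\beta,\qquad\delta'=\pm\ov\alpha\beta,
\end{equation}
where $\alpha$ and $\beta$ are complementary, possibly empty, subproducts of $\delta$. Here $\delta\delta'=\pm\Norm(\alpha)\beta^2$ and $\Norm(\alpha)$ is squarefree, so
\begin{equation}\label{eq:squares}
\delta\delta'\text{ is a square in }\QQ(i)\iff\delta'=\pm\delta.
\end{equation}

We say that a normalized element $\delta$ of norm $D$ is \emph{admissible for $D$} if
\[
\leg{2\ov\delta}{\rho}=1\qquad\text{for every Gaussian prime }\rho\mid\delta\text{ of odd norm}.
\]
Since $2\ov\delta\equiv4\operatorname{Re}\delta\bmod\delta$, this just says that $\operatorname{Re}\delta$ is a square modulo $D$. If $\delta$ is admissible, then so are $-\delta$ and $\ov\delta$.

\begin{lemma}\label{lemma:key}
Let $D\in\sD$. There is an admissible element $\delta$ for $D$, and it is unique up to sign and complex conjugation. For any such $\delta$, the product $\eps_D\delta$ is a square in $\K_D(i)$.
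\end{lemma}

\begin{proof}
\textbf{Existence.} Take $x,y$ as in Lemma~\ref{lemma:Pell}. Then $\eps=x+y\sqrt D$ is an odd power of $\eps_D$, and $y$ is odd because $4\nmid x^2+1$. The Gaussian integer $1+xi$ has norm $Dy^2$ and is divisible by no rational prime. Its prime factors therefore have prime norms, and two of them with the same norm are associates. Consequently
\[
1+xi=\delta z^2\qquad\text{with}\quad\Norm(\delta)=D,\quad\Norm(z)=y.
\]
As $y$ is odd, we have $z^2\equiv1\bmod2$, so $\delta$ is normalized. Adding the conjugate equation gives $\delta z^2+\ov\delta\,\ov z^2=2$. Thus $\ov\delta\,\ov z^2\equiv2\bmod\delta$, and $\delta$ is admissible. Finally, the relation $\eps^2-1=2x\eps$ gives
\[
(\eps-i)^2=2\eps(x-i)=(1-i)^2\,\eps\,\delta z^2.
\]
So $\eps_D\delta$ is a square in $\K_D(i)$. The same holds for $-\delta$ and $\pm\ov\delta$ in place of $\delta$, because $-1$ and $\delta\ov\delta=D$ are squares in that field.

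\medskip\noindent\textbf{Uniqueness.} Write two admissible elements $\delta,\delta'$ as in \eqref{eq:compare}, and put $a=\Norm(\alpha)$ and $b=\Norm(\beta)$. A prime $\rho\mid\beta$ of odd norm divides both $\delta$ and $\delta'$, so
\[
1=\leg{2\ov\alpha\ov\beta}{\rho}\leg{2\alpha\ov\beta}{\rho}=\leg a\rho.
\]
Hence $a$ is a square modulo $b$. Replacing $\delta'$ by $\ov{\delta'}=\pm\alpha\ov\beta$ exchanges the roles of $\alpha$ and $\beta$, so $b$ is also a square modulo $a$. By Proposition~\ref{prop:RR}, either $a=1$ or $b=1$. That is, $\delta'=\pm\delta$ or $\delta'=\pm\ov\delta$.
\end{proof}

\subsection{\texorpdfstring{Criterion for $Q(\K_{d,p})=2$}{Criterion for Q=2}}
Fix an admissible element $\delta$ for $d$, and factor it as
\[
\delta=\rho_1\cdots\rho_t,\qquad\rho_j\text{ normalized of norm }q_j.
\]
These are the Gaussian primes of Theorem~\ref{thm2}.

\begin{prop}\label{prop:criterion}
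Let $p\in\sP_d$, and write $p=\pi\ov\pi$ with $\pi$ normalized. Then $Q(\K_{d,p})=2$ if and only if
\[
\leg{\rho_j}{\pi}=1\ \text{ for all }j,\qquad\text{or}\qquad\leg{\rho_j}{\ov\pi}=1\ \text{ for all }j.
\]
\end{prop}

\begin{proof}
Put $K=\K_{d,p}$ and $\eta=\eps_d\eps_p\eps_{dp}$, and let $\lambda$ be admissible for $dp$. The only normalized elements of norm $p$ are $\pm\pi,\pm\ov\pi$, so by Lemma~\ref{lemma:key} they are admissible for $p$. The same lemma, applied to $d$, $p$ and $dp$, shows that $\eta\,\delta\pi\lambda$ is a square in $K(i)$.

Since $K$ is real and $\eta>0$, the unit $\eta$ is a square in $K$ if and only if it is a square in $K(i)$. By Lemma~\ref{lemma:units}, then, $Q(K)=2$ if and only if $\delta\pi\lambda$ is a square in $K(i)=\QQ(i)(\sqrt d,\sqrt p)$. By Kummer theory, this means that its product with one of $1,d,p,dp$ is a square in $\QQ(i)$. As $d=\delta\ov\delta$ and $p=\pi\ov\pi$, it is equivalent by \eqref{eq:squares} to ask that $\lambda$ be one of $\delta\pi,\ \ov\delta\pi,\ \delta\ov\pi,\ \ov\delta\ov\pi$ up to sign. The uniqueness in Lemma~\ref{lemma:key} turns this into
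\begin{equation}\label{eq:admissible}
Q(K)=2\iff\delta\ov\pi\text{ or }\delta\pi\text{ is admissible for }dp.
\end{equation}

By definition, the normalized element $\delta\ov\pi$ is admissible when $2\ov\delta\pi$ is a square modulo each $\rho_j$ of odd norm and modulo $\ov\pi$. We already know that $\leg{2\ov\delta}{\rho_j}=1$ and $\leg{2\pi}{\ov\pi}=1$, because $\delta$ and $\ov\pi$ are admissible. So the conditions reduce to
\[
\leg{\pi}{\rho_j}=1\ \text{ whenever $q_j$ is odd},\qquad\text{and}\qquad\leg{\ov\delta}{\ov\pi}=\prod_{j=1}^t\leg{\rho_j}{\pi}=1.
\]
By \eqref{eq:rec}, and because at most one $q_j$ is even, they hold if and only if $\leg{\rho_j}\pi=1$ for all $j$. Exchanging $\pi$ and $\ov\pi$ gives the corresponding statement for $\delta\pi$, and the proposition follows from \eqref{eq:admissible}.
\end{proof}

For example, when $d=65$ we may take $\delta=-1-8i=(1-2i)(3-2i)$. Modulo the prime above $37$ at which $i\equiv6$, the two factors are $10^2$ and $18^2$, so $Q(\K_{65,37})=2$. Modulo the primes above $17$ we have $i\equiv\pm4$, and neither $1-2\cdot4$ nor $3+2\cdot4$ is a square modulo $17$, so $Q(\K_{65,17})=1$.

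\section{Proof of Theorem~\ref{thm2}}
The first assertion of the theorem is Proposition~\ref{prop:criterion}. It remains to express it in terms of Frobenius elements and to count them.

\subsection{Construction of a governing field}
The $2t$ elements $\rho_j,\ov{\rho_j}$ are independent modulo squares in $\QQ(i)^\times$. Indeed, valuations show that a subproduct which is a square contains no factor of odd norm, and none of $1+i$, $1-i$ and $2$ is a square in $\QQ(i)$. Hence
\[
\Gal(\sM_d/\QQ(i))=\{\pm1\}^t\times\{\pm1\}^t,
\]
where $(u,v)$ multiplies $\sqrt{\rho_j}$ by $u_j$ and $\sqrt{\ov{\rho_j}}$ by $v_j$. The field $\sM_d$ is Galois over $\QQ$ and unramified at the primes not dividing $2d$. Conjugation by complex conjugation exchanges $u$ and $v$.

A prime $p\nmid2d$ has its Frobenius class in $\Gal(\sM_d/\QQ(i))$ exactly when $p\equiv1\bmod4$. For such a prime $p=\pi\ov\pi$, the class is $\{(u,v),(v,u)\}$, where
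\[
u_j=\leg{\rho_j}{\pi},\qquad v_j=\leg{\ov{\rho_j}}{\pi}=\leg{\rho_j}{\ov\pi},\qquad u_jv_j=\leg{q_j}{p}.
\]
Write $\mathbf 1=(1,\dots,1)$. For $p\in\sP_d$, Proposition~\ref{prop:criterion} says that
\begin{equation}\label{eq:frob}
Q(\K_{d,p})=2\iff u=\mathbf1\ \text{ or }\ v=\mathbf1.
\end{equation}
So $\sM_d$ is a governing field on $\sP_d$, and therefore on each $\sP_{d,m}$.

\subsection{Computation of densities}
Let $p\equiv1\bmod4$ be a prime not dividing $d$. By Proposition~\ref{prop:RR} and quadratic reciprocity, whether $p$ lies in $\sP_{d,m}$ depends only on the vector $s=uv$ of Legendre symbols $\leg{q_j}p$. Let $S$ be the set of vectors $s$ that occur for $p\in\sP_{d,m}$, and suppose that it is not empty. Each $s\in S$ has exactly $m\le t-1$ entries equal to $1$, so $s\ne\mathbf1$.

For each $s\in S$ there are $2^t$ pairs $(u,v)$ with $uv=s$. Exactly two of them satisfy the condition in \eqref{eq:frob}, namely $(\mathbf1,s)$ and $(s,\mathbf1)$. The Chebotarev density theorem for $\sM_d/\QQ$ now shows that the limit in Theorem~\ref{thm2} exists and equals
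\[
\frac{2\,|S|}{2^t\,|S|}=\frac1{2^{t-1}}.
\]
This completes the proof.\qed

\medskip
The proviso that $\sP_{d,m}$ be non-empty is needed only for the quotient to be defined, and it is implicit in \cite{CM}. The set can be empty: Proposition~\ref{prop:RR} shows that this happens for $d=5\cdot13\cdot37$ and $m=1$.

\end{document}
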